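\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Pj}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Cale}{\mathcal{E}}
\newcommand{\Cals}{\mathcal{S}}
\newcommand{\Calo}{\mathcal{O}}
\DeclareMathOperator{\crem}{c}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Fix}{Fix}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Growth and integrability of confined maps]{Growth and integrability of confined Cremona maps in dimension three}
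\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Graffeo and Gubbiotti described the growth and the invariants of the maps $g\circ\crem_3$, where $\crem_3$ is the standard Cremona transformation of $\Pj^3$ and $g$ belongs to a group of order 576. We extend their trichotomy to every projectivity $g$ whose singular orbits close up. One rational number decides whether the growth is \textit{(A)} quadratic, \textit{(B)} bounded or \textit{(C)} exponential, and this criterion holds in every dimension. We prove that in dimension three case \textit{(A)} splits into exactly three behaviours: a translation along elliptic curves, with two invariants; a translation along two-dimensional commutative groups, with one invariant; and a discrete Painlev\'e equation, with none. The last one appears already in a one-parameter deformation of the discrete Euler top.
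\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

The subject of this paper is the family of birational maps $\Phi=g\circ\crem_M$ of the complex projective space $\Pj^M$, where $M\ge2$, $g\in\PGL(M+1,\C)$ and
\[
\crem_M\colon[x_1:\cdots:x_{M+1}]\mapsto[1/x_1:\cdots:1/x_{M+1}].
\]
The maps $\crem_M\circ g$ are conjugate to these. We compare two measures of integrability. The first is the growth of $d_n=\deg\Phi^n$, whose exponential rate is the \emph{algebraic entropy}. The second is the \emph{number of invariants} $N(\Phi)$, that is, the transcendence degree of the field of rational functions $R$ with $R\circ\Phi=R$. It is unchanged when $\Phi$ is replaced by an iterate.

Let $\Cale=\{e_1,\dots,e_{M+1}\}$ be the set of coordinate points. Starting from the Kahan--Hirota--Kimura discretisation of the Euler top, Graffeo and Gubbiotti \cite{GG} introduced the \emph{Cremona-cubes group}, formed by the 576 projectivities of $\Pj^3$ that preserve $\Cale\cup\Fix\crem_3$. Their main theorem distinguishes three cases, according to whether $\langle g\rangle\cdot\Cale$ has 8, 4 or 12 points. The growth is respectively quadratic, periodic and exponential, with two, three and one invariants.

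The purpose of that group is to make the singularities of $\Phi$ confine. We keep this property and impose nothing else on $g$.

\begin{definition}\label{def:confined}
Let $T\subset\Pj^M$ be the complement of the coordinate hyperplanes. Define an injective map $\pi\colon T\cup\Cale\to\Pj^M$ by $\pi=\Phi$ on $T$ and $\pi(e_i)=g(e_i)$. Following \cite{BK}, we call $g$ \emph{elementary} if all the forward $\pi$-iterates of the points of $\Cale$ lie in $T\cup\Cale$. We then set $\Cals=\bigcup_{k\ge0}\pi^k(\Cale)$, and we call $g$ \emph{confined} if $\Cals$ is finite.

A cycle of $\pi$ in $\Cals$ has \emph{type} $(u,\ell)$ if it has length $\ell$ and contains $u$ coordinate points. We put
\[
\rho=M+1-\sum_{\text{cycles}}\frac{u^2}{\ell}.
\]
\end{definition}

Since $\Phi$ contracts $\{x_i=0\}$ to $g(e_i)$, confinement means that each contracted hyperplane travels through $T$ as a point until it reaches a coordinate point, where it is blown up again. The elements of the Cremona-cubes group are confined, with $\rho=2,\,0,\,8/3$ in the three cases above.

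By a \emph{Sakai surface} we mean a smooth projective rational surface with $-K$ nef, $K^2=0$ and $h^0(-mK)=1$ for all $m\ge1$. Discrete Painlev\'e equations are described geometrically by sequences of isomorphisms between such surfaces \cite{Sakai}. \emph{Very general} means outside a countable union of proper subvarieties. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $g\in\PGL(4,\C)$ be confined and let $\Phi=g\circ\crem_3$.
\begin{itemize}
\item[\textit{(A)}] If $\rho=2$, then $d_n\sim cn^2$ with $c>0$, and exactly one of the following holds.
\begin{itemize}
\item[\textit{(A1)}] $N(\Phi)=2$. The closure of a very general orbit is a finite union of curves of geometric genus one, on which an iterate of $\Phi$ acts by translation.
\item[\textit{(A2)}] $N(\Phi)=1$. The closure of a very general orbit is a finite union of surfaces, each birational to an extension of an elliptic curve by $\mathbb G_m$ or $\mathbb G_a$, on which an iterate of $\Phi$ acts by translation.
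\item[\textit{(A3)}] $N(\Phi)=0$, and $\Phi$ is a discrete Painlev\'e equation. Precisely, $\Phi$ permutes a pencil of surfaces through a M\"obius transformation $\gamma$ of infinite order. The general members have models $S_t$ that are Sakai surfaces, $\Phi$ induces isomorphisms $S_t\to S_{\gamma(t)}$, and the degree of $\Phi^n$ on $S_t$ is unbounded.
\end{itemize}
If $|\Cals|\le9$, then \textit{(A1)} or \textit{(A3)} holds, according as the line bundle of Proposition~\ref{prop:small} is torsion or not. If $|\Cals|\ge10$, then \textit{(A1)} or \textit{(A2)} holds. All four possibilities occur.
\item[\textit{(B)}] If $\rho<2$, then $d_n$ is bounded. If $g$ is a monomial matrix, an iterate of $\Phi$ is a diagonal projectivity. Otherwise $\Phi$ has finite order and $N(\Phi)=3$.
\item[\textit{(C)}] If $\rho>2$, then $d_n\sim c\lambda^n$ with $c>0$ and $\lambda>1$, and $N(\Phi)\le1$.
\end{itemize}
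\end{theorem}

So the link between quadratic growth and two invariants, which holds throughout the Cremona-cubes group, is false for confined maps, and the theorem lists the ways in which it fails. The growth criterion needs neither confinement nor dimension three.

\begin{theorem}\label{thm:growth}
Let $M\ge2$ and let $g\in\PGL(M+1,\C)$ be elementary.
\begin{itemize}
\item If $\rho=2$, then $d_n\sim cn^2$ when $g$ is confined, and $d_n\sim cn$ otherwise, with $c>0$.
\item If $\rho<2$, then $d_n$ is bounded. If moreover $g$ is confined and not monomial, then $\Phi$ has finite order and $N(\Phi)=M$.
\item If $\rho>2$, then $d_n\sim c\lambda^n$ with $c>0$ and $\lambda>1$, and $N(\Phi)\le M-2$. Confined maps attain this bound for every $M\ge3$.
\end{itemize}
\end{theorem}

\begin{remark}
We comment on the closest earlier work.
\begin{enumerate}
\item Bedford and Kim \cite{BK} regularised elementary maps, computed the characteristic polynomial of their action on cohomology, and found the growth of the Noetherian maps of \cite{BHM}. Their method gives the degrees of any single elementary map. The growth statement in Theorem~\ref{thm:growth} turns this into a closed criterion. The main new result of this paper is part \textit{(A)} of Theorem~\ref{thm:main}.
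\item Viewing a discrete Painlev\'e equation as an autonomous map of $\Pj^3$ that permutes a pencil of quadrics is an idea of Alonso, Suris and Wei \cite{ASW}, who construct such maps from QRT maps. See also \cite{Tak}, where the eight points move. We go in the converse direction and derive this structure from the absence of invariants.
\item The Lorentzian form on the Picard group goes back to Coble, see \cite{DO}. The study of a line bundle on an anticanonical curve is the method of \cite{Giz,Sakai}. Gachet \cite{Gachet} used both to show that $\Pj^3$ blown up at eight very general points has no non-trivial pseudo-automorphism. Our points are necessarily special, and we make no assumption on their position.
\end{enumerate}
\end{remark}

The paper is arranged as follows. \textsc{Section~\ref{sec:euler}} contains the motivating example. In \textsc{Section~\ref{sec:entropy}} we compute the growth and list the cycle types with $\rho=2$ in dimension three. In \textsc{Section~\ref{sec:pencils}} we construct a covariant pencil when $|\Cals|\le9$. In \textsc{Section~\ref{sec:invariants}} we count the invariants and complete the proofs. \textsc{Section~\ref{sec:concl}} records what remains open.

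\section{A deformation of the discrete Euler top}\label{sec:euler}

For $q\in\C^*$ let $\Phi_q=g_q\circ\crem_3$, where
\[
g_q=\begin{bmatrix}1&1&1&1\\1&1&-1&-1\\1&-1&q&-q\\1&-1&-q&q\end{bmatrix}.
\]
Conjugating $\Phi_1$ by $\operatorname{diag}(-1,1,1,1)$ gives the normal form of the discrete Euler top found in \cite[Section 2]{GG}. Inverting the entries of $g_q$ gives $g_{1/q}$, and $g_qg_{1/q}=4\,\mathrm{Id}$. Hence every $g_q$ is confined, with four cycles of type $(1,2)$. In particular $|\Cals|=8$ and $\rho=2$.

In the coordinates $y=(x_1+x_2,\,x_1-x_2,\,x_3+x_4,\,x_3-x_4)$ we have
\[
\Phi_q(y)=\left[\frac{y_1}{y_1^2-y_2^2}:\frac{y_3}{y_3^2-y_4^2}:\frac{-y_2}{y_1^2-y_2^2}:\frac{-qy_4}{y_3^2-y_4^2}\right].
\]
The quadrics $y_1y_4=t\,y_2y_3$ contain $\Cals$, and $\Phi_q$ acts on this pencil by
\begin{equation}\label{eq:qt}
t\mapsto qt.
\end{equation}
The functions $u=y_2/y_1$ and $v=y_3/y_1$ are sent to $(1-u^2)/\bigl(v(1-t^2u^2)\bigr)$ and $-u$. Along an orbit we therefore get
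\[
u_{n+1}u_{n-1}=\frac{u_n^2-1}{1-t_n^2u_n^2},\qquad t_n=q^nt_0,
\]
which is a case of the $q$-Painlev\'e III equation of \cite{RGH}. We will see that $d_n=2n^2+1$ for every $q$, while $N(\Phi_q)=2$ if $q$ is a root of unity and $N(\Phi_q)=0$ otherwise. Thus the singularity pattern and the degrees do not determine the number of invariants.

\section{The spaces of initial values and the algebraic entropy}\label{sec:entropy}

\subsection{The degree sequence}
Let $g$ be elementary. We put
\[
r_k=\#\{e\in\Cale\mid\pi^k(e)\in\Cale\},\qquad P(z)=1+\sum_{k\ge1}(r_k-M+1)z^k.
\]

\begin{lemma}\label{lem:gf}
We have
\begin{equation}\label{eq:gf}
\sum_{n\ge0}d_nz^n=\frac1{1-z}+\frac{(M-1)z}{(1-z)^2P(z)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $F$ be a hypersurface of degree $d$, with multiplicity $\mu_p$ at $p$, that contains none of the hyperplanes $g\{x_i=0\}$. An equation $h$ of $g^{-1}(F)$ is divisible by no $x_i$, and has degree $d-\mu_{\pi(e_i)}$ in $x_i$. The strict transform $\Phi^{-1}(F)$ has equation $h(1/x)\prod_ix_i^{d-\mu_{\pi(e_i)}}$, whose degree in $x_i$ is again $d-\mu_{\pi(e_i)}$. Setting $\epsilon=(M-1)d-\sum_i\mu_{\pi(e_i)}$, we find that its degree and multiplicities are
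\begin{equation}\label{eq:action}
d'=d+\epsilon,\qquad\mu'_p=\mu_{\pi(p)}+\epsilon\ \ (p\in\Cale),\qquad\mu'_p=\mu_{\pi(p)}\ \ (p\in T).
\end{equation}
Apply this to the successive strict transforms $F_n$ of a very general hyperplane, which avoids $\Cals$. Then $\deg F_n=d_n$. With $\epsilon_n=d_{n+1}-d_n$, induction shows that the multiplicity of $F_n$ at $\pi(e_i)$ is the sum of the $\epsilon_{n-k}$ over those $1\le k\le n$ for which $\pi^k(e_i)\in\Cale$. Hence
\[
\epsilon_n=(M-1)\Bigl(1+\sum_{k=1}^n\epsilon_{n-k}\Bigr)-\sum_{k=1}^nr_k\epsilon_{n-k}.
\]
This says that $P(z)\sum_n\epsilon_nz^n=(M-1)/(1-z)$, and \eqref{eq:gf} follows.
\end{proof}

For the maps $\Phi_q$ we get $P(z)=(1-z)/(1+z)$, so that $d_n=2n^2+1$. In general, we define the \emph{weight} of $p\in\Cals$ to be $m_p=u/\ell$ if $p$ lies on a cycle of type $(u,\ell)$, and $m_p=0$ if $p$ is not periodic.

\begin{proposition}\label{prop:growth}
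The sequence $d_n$ grows as stated in Theorem~\ref{thm:growth}.
\end{proposition}

\begin{proof}
Put $s_k=r_k-(M+1-\rho)$. Then $s_0=\rho$ and
\begin{equation}\label{eq:PR}
P(z)=\frac{2-\rho}{2}\cdot\frac{1+z}{1-z}+R(z),\qquad R(z)=\frac{s_0}2+\sum_{k\ge1}s_kz^k.
\end{equation}
We need two properties of $R$.

First, $\operatorname{Re}R\ge0$ on the unit disc. Indeed, the injection $\pi$ induces an isometry $U$ of $\ell^2(\Cals)$, which fixes the vector $m=(m_p)$. We have $\langle1_\Cale,m\rangle=\|m\|^2=M+1-\rho$. So $s_k=\langle U^k\xi,\xi\rangle$ for $\xi=1_\Cale-m$. With $\eta=(1-zU)^{-1}\xi$ we obtain
\[
2\operatorname{Re}R(z)=\operatorname{Re}\langle(1+zU)\eta,(1-zU)\eta\rangle=(1-|z|^2)\|\eta\|^2\ge0.
\]

Second, $R$ is rational and regular at $z=1$, with $R(1)=0$ if $g$ is confined and $R(1)>0$ otherwise. To see this, write $s_k=s_k'+s_k''$, where $s_k''$ is the contribution to $r_k$ of the non-periodic coordinate points. Since $\pi$ is injective, the sequence $s''$ has finite support. It is non-negative, and $s_0''>0$ exactly when $g$ is not confined. The sequence $s'$ has some period $L$, has mean zero, and satisfies $s'_{L-k}=s'_k$. It contributes to $R$ the function
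\[
\frac{\frac12s_0'(1+z^L)+\sum_{k=1}^{L-1}s_k'z^k}{1-z^L}.
\]
The numerator is palindromic and vanishes at $1$, so it vanishes there to order at least two. The second property follows.

Let $\rho\le2$. Then $\operatorname{Re}P>0$ on the disc, because $P(0)=1$. So $P$ has no zeros in the disc, and its zeros on the circle are simple. Consequently \eqref{eq:gf} has no poles in the disc, and its poles on the circle other than $z=1$ are simple. At $z=1$ the order of the pole is at most one if $\rho<2$. If $\rho=2$, it is three when $g$ is confined and two otherwise. This gives bounded, quadratic and linear growth.

Let $\rho>2$. Then $P(z)\to-\infty$ as $z\to1^-$, so $P$ has a zero $1/\lambda\in(0,1)$. In the variable $(1+z)/(1-z)$, the function $2R/(\rho-2)$ is a holomorphic self-map of the right half-plane. It is not the identity, and its fixed points are the zeros of $P$. By the Schwarz lemma, $1/\lambda$ is the only zero of $P$ in the disc, and it is simple. Hence $d_n\sim c\lambda^n$.
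\end{proof}

In \cite[Section 8]{GG} the authors propose to look for analogues of their group in dimension $2^m-1$, by splitting $\Fix\crem_M$ into simplices. The next corollary shows that projectivities permuting these simplices and $\Cale$ give no analogue of case \textit{(A)}. It can also be read off from the polynomial of \cite{BK}.

\begin{corollary}
Let $M\ge4$. Suppose that $g$ cyclically permutes $L\ge2$ disjoint subsets of $\Cale\cup\Fix\crem_M$, one of which is $\Cale$. Then $\Phi$ has positive entropy, and $\lambda$ is the largest real root of $x^{L+1}-Mx^L+Mx-1$.
\end{corollary}

\begin{proof}
Here $\pi=g$ on $\Cals$ and $\rho=(M+1)(1-1/L)>2$. Moreover, we have $(1-z)(1-z^L)P(z)=1-Mz+Mz^L-z^{L+1}$.
\end{proof}

\subsection{The space of initial values}
Let $g$ be confined and let $X=\Bl_\Cals\Pj^M$, with hyperplane class $H$ and exceptional divisors $E_p$. The involution $\crem_M$ is biregular on $T$. It lifts to a \emph{pseudo-automorphism} of $\Bl_\Cale\Pj^M$, that is, to an isomorphism in codimension one. Since $g$ maps $\Cale\cup\crem_M(\Cals\cap T)$ onto $\Cals$, the map $\Phi$ lifts to a pseudo-automorphism of $X$ (see \cite[Sections 3 and 4]{BK}). It acts on the classes $D=dH-\sum\mu_pE_p$ by \eqref{eq:action}.

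For the rest of this section let $M=3$ and $\rho=2$. By \eqref{eq:action}, $\Phi^*$ preserves the quadratic form $(D,D)=2d^2-\sum\mu_p^2$ and fixes the isotropic class
\[
\theta=H-\sum_{p\in\Cals}m_pE_p.
\]
It has infinite order by Proposition~\ref{prop:growth}.

We recall a standard fact (see \cite[Section 3]{Gri}). Let $w$ be an isometry of infinite order of a lattice of signature $(1,r)$, fixing a non-zero rational isotropic vector $\theta$. Then some power $w^k$ is trivial on $\theta^\perp/\theta$, and there is a rational $\beta\in\theta^\perp$ with $(\beta,\beta)<0$ such that
\begin{equation}\label{eq:eichler}
w^{kn}D=D+n\bigl((D,\theta)\beta-(D,\beta)\theta\bigr)-\frac{n^2}2(\beta,\beta)(D,\theta)\,\theta
\end{equation}
for all $D$ and all $n\in\Z$. In particular the iterates of $w$ grow quadratically, and every fixed vector is orthogonal to $\theta$.

\begin{lemma}\label{lem:plane}
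The points of $\Cals$ on any plane have total weight at most $2$.
\end{lemma}

\begin{proof}
Let $D$ be the class of the strict transform of the plane. Its iterates are effective, so they have non-negative degree. By \eqref{eq:eichler}, $(D,\theta)\ge0$.
\end{proof}

\begin{lemma}\label{lem:types}
One of the following holds.
\begin{enumerate}
\item[(i)] All the weights equal $1/2$, and $|\Cals|=8$.
\item[(ii)] The cycle types are $(2,3),(2,6)$ or $(2,3),(1,3),(1,3)$, and $|\Cals|=9$.
\item[(iii)] The cycle types are $(3,5),(1,5)$ or $(2,3),(1,2),(1,6)$, and $|\Cals|\ge10$.
\item[(iv)] There is a cycle of type $(1,1)$, and $|\Cals|\ge10$.
\end{enumerate}
\end{lemma}

\begin{proof}
We solve $\sum u=4$ and $\sum u^2/\ell=2$. A cycle with $u=\ell$ must have $u=1$. The other cycles then satisfy $\sum u=3$ and $\sum u^2/\ell=1$, so $\sum\ell\ge9$ by the Cauchy--Schwarz inequality. This is (iv).

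Suppose that $\ell>u$ for every cycle. We go through the partitions $u$ of $4$. For $u=(4)$ the length is $8$. For $u=(3,1)$ we have $3/2\le9/\ell_1<2$, so the lengths are $(6,2)$ or $(5,5)$. For $u=(2,2)$ they are $(4,4)$ or $(3,6)$. For $u=(2,1,1)$ we have $4/\ell_1\ge1$, so they are $(4,2,2)$, $(3,3,3)$ or $(3,2,6)$. For $u=(1,1,1,1)$ they all equal $2$.
\end{proof}

Conjugation by a monomial matrix preserves the form $g\circ\crem_3$ and the cycle types. We use it freely to normalise the points of $\Cals$.

\section{Covariant pencils}\label{sec:pencils}

Throughout this section $g\in\PGL(4,\C)$ is confined, $\rho=2$ and $|\Cals|\le9$.

\subsection{A model with nef anticanonical class}
We call a pseudo-automorphism $f$ of a smooth projective threefold $Y$ \emph{crepant} if $a^*K_Y\sim b^*K_Y$ on a resolution $a,b\colon W\to Y$ with $f=b\circ a^{-1}$. This is independent of the resolution and passes to iterates. Let $(Z,A)$ denote one of the pairs
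\[
\bigl(\Pj^3,\Calo(2)\bigr),\qquad\bigl((\Pj^1)^3,\Calo(1,1,1)\bigr).
\]
In both cases $-K_Z=2A$ and $h^0(A)=A^3+2$.

\begin{lemma}\label{lem:model}
The map $\Phi$ is birationally conjugate to a crepant pseudo-automorphism $f$ of $Y=\Bl_\Omega Z$, where $\Omega$ is a set of $A^3$ distinct points. In case \textup{(i)} of Lemma~\ref{lem:types}, $Z=\Pj^3$ and $\Omega=\Cals$. In case \textup{(ii)}, $Z=(\Pj^1)^3$.
\end{lemma}

\begin{proof}
In each case we write $\Phi=g\circ\iota$, with $g$ an automorphism and $\iota$ a birational involution of $Z$, and we find $\Omega_0\subset\Omega$ with these properties:
\begin{itemize}
\item $\iota$ lifts to a pseudo-automorphism of $Z'=\Bl_{\Omega_0}Z$;
\item $|-\frac12K_{Z'}|$ has no base points;
\item $\iota$ is a local isomorphism at the points of $\Omega\smallsetminus\Omega_0$, and $g$ maps the set $\Omega_0\cup\iota(\Omega\smallsetminus\Omega_0)$ onto $\Omega$.
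\end{itemize}
This is enough. Indeed, $\iota$ preserves the free system $|-\frac12K_{Z'}|$, so its two pull-backs to a resolution agree. Thus $\iota$ is crepant on $Z'$, and it stays so after blowing up points where it is a local isomorphism, together with their images.

In case (i) take $\iota=\crem_3$ and $\Omega_0=\Cale$. The monomials $x_ix_j$ with $i<j$ generate the ideal of $\Cale$, which gives the second property.

In case (ii) we may assume that the cycle of type $(2,3)$ is $\{e_1,e_2,p\}$ with $p=[1:1:1:1]$. The plane $\Pi=\{x_3=x_4\}$ through these points already has weight $2$. By Lemma~\ref{lem:plane}, it contains none of the other six points of $\Cals$. The functions
\[
s_1=\frac{x_1-x_3}{x_1-x_4},\qquad s_2=\frac{x_2-x_3}{x_2-x_4},\qquad s_3=\frac{x_3}{x_4}
\]
embed $\Pj^3\smallsetminus\Pi$ in $Z=(\Pj^1)^3$ as the open set where all $s_i\ne1$. Let $\Omega$ be the image of those six points. The $s_i$ parametrise the pencils of planes through the sides of the triangle $e_1e_2p$. Since $\crem_3(p)=p$, the projectivity $g$ permutes these sides, so it acts on $Z$ as an automorphism. The involution $\crem_3$ becomes
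\[
\iota(s_1,s_2,s_3)=(s_1/s_3,\ s_2/s_3,\ 1/s_3).
\]
The points $e_4$ and $e_3$ become $(0,0,0)$ and $(\infty,\infty,\infty)$, and we let them form $\Omega_0$. The other four points of $\Omega$ lie in $\{s_3\ne0,\infty\}$, where $\iota$ is biregular.

The toric variety $Z'$ has rays $\pm v_1,\pm v_2,\pm v_3,\pm(v_1+v_2+v_3)$, where the $v_i$ are the standard basis. The monomial map $\iota$ fixes $v_1,v_2$ and exchanges $v_3$ with $-(v_1+v_2+v_3)$. Hence it is a pseudo-automorphism of $Z'$. Finally, the six sections $s_i$ and $s_is_j$ ($i<j$) of $A$ generate the ideal sheaf of $\Omega_0$.
\end{proof}

We write $A$ also for its pull-back to $Y$, and we set
\[
\delta=-\tfrac12K_Y=A-\sum_{p\in\Omega}E_p,\qquad(D,D')=D\cdot D'\cdot\delta.
\]
This form on $\Pic Y$ has signature $(1,8)$, and $(\delta,\delta)=0$. It is preserved by $f^*$. Indeed, the projection formula and $a^*\delta\sim b^*\delta$ give
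\[
(f^*D,f^*D')=b^*D\cdot a^*f^*D'\cdot a^*\delta=b^*D\cdot a^*f^*D'\cdot b^*\delta=(D,D').
\]
Moreover $f^*$ has infinite order, because $d_n$ is unbounded. So \eqref{eq:eichler} holds for $w=f^*$, with $\delta$ in place of $\theta$.

\begin{lemma}\label{lem:nef}
The class $\delta$ is nef. In particular, every effective $1$-cycle $\Gamma$ on $Z$ satisfies
\begin{equation}\label{eq:nef}
\sum_{p\in\Omega}\mult_p\Gamma\le A\cdot\Gamma.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Gamma\subset Y$ be an irreducible curve. Suppose first that it lies in the indeterminacy locus of some $f^n$. Then the graph of $f^n$ contains an irreducible surface whose first projection is $\Gamma$. Its second projection $\Gamma'$ is not a surface, since $f^{-n}$ contracts no divisor. So that surface is $\Gamma\times\Gamma'$. The two pull-backs of $\delta$ to the graph are numerically equivalent. Evaluating them on $\Gamma\times\{\mathrm{point}\}$ gives $\delta\cdot\Gamma=0$.

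Otherwise $\Gamma$ lies in the base locus of no $|(f^n)^*A|$, and so $(f^n)^*A\cdot\Gamma\ge0$ for all $n$. Since $(A,\delta)=A^3>0$, formula \eqref{eq:eichler} gives $\delta\cdot\Gamma\ge0$.
\end{proof}

\subsection{The pencil and its members}
We have $h^0(\delta)\ge2$, and $f$ acts on $|\delta|$ as a projectivity. Hence there is an $f$-invariant pencil $\{Q_t\}_{t\in\Pj^1}\subset|\delta|$. We fix any such pencil and write $f(Q_t)=Q_{\gamma(t)}$.

\begin{lemma}\label{lem:members}
The pencil has no fixed component, and its general member is irreducible and reduced. Every such member is a rational surface, either smooth or with one node.
\end{lemma}

\begin{proof}
Consider the corresponding pencil in $|A|$ on $Z$, and suppose that it has a fixed part $F\ne0$. Then $F$ is a plane, or it has type $(1,0,0)$ or $(1,1,0)$ up to order. If $F$ is irreducible, then $h^0(F,A)=A^2F+2$. So any $A^2F+1$ of its points lie on a curve of degree $A^2F$, and by \eqref{eq:nef} $F$ contains at most $A^2F$ points of $\Omega$. The same bound follows for reducible $F$ by adding over the components.

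The other points of $\Omega$ lie on the base curve of the moving part, which has degree $A(A-F)^2$. In the three cases we obtain $8\le4+2$, $6\le2+2$ and $6\le4+0$, all of which are false.

Hence two distinct members meet in a $1$-cycle of degree $A^3=|\Omega|$. Its multiplicity at $p\in\Omega$ is at least the product of the multiplicities of the two members. By \eqref{eq:nef}, every member is smooth along $\Omega$, and so $Q_t$ is its strict transform. If the general member were not irreducible and reduced, then by Bertini's theorem the pencil would be composed with another one, and its members would be singular along $\Omega$.

Finally, an irreducible quadric is smooth or a cone with one node. An irreducible form of type $(1,1,1)$ is equivalent to $s_1s_2s_3+1$, which is smooth, or to $s_1s_2+s_1s_3+s_2s_3$, which has one node. All these surfaces are rational.
\end{proof}

From now on $t$ ranges over the parameters for which $Q_t$ is irreducible and reduced. This set is cofinite and $\gamma$-invariant. Let $\nu_t\colon S_t\to Y$ be the minimal resolution of $Q_t$. By adjunction, $-K_{S_t}=\nu_t^*\delta$ is nef and has square zero. The map $\nu_t^*$ is an isometric embedding of $\Pic Y$ in $\Pic S_t$.

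Let $C$ be the base scheme of the pencil. It is a Cartier divisor on $Q_t$, and its pull-back $C_t$ belongs to $|-K_{S_t}|$. Since $S_t$ is rational, $h^0(\Calo_{C_t})=h^1(\Calo_{C_t})=1$. A node is a rational singularity, so the projection formula gives $R\nu_{t*}\Calo_{C_t}=\Calo_C$. Therefore
\begin{equation}\label{eq:C}
h^0(\Calo_C)=h^1(\Calo_C)=1,\qquad\text{and}\quad\Pic C\to\Pic C_t\ \text{ is injective.}
\end{equation}

\begin{lemma}\label{lem:iso}
The map $f$ induces isomorphisms $\phi_t\colon S_t\to S_{\gamma(t)}$.
\end{lemma}

\begin{proof}
The induced map is birational, since $f$ is a pseudo-automorphism. Take a smooth surface dominating $S_t$, $S_{\gamma(t)}$ and the strict transform of $Q_t$ in a resolution of $f$. As $f$ is crepant, the pull-backs of $K_{S_t}$ and $K_{S_{\gamma(t)}}$ to this surface are numerically equivalent. Hence so are the two relative canonical divisors, and by the negativity lemma they are equal. Their supports are the two exceptional loci, so the two morphisms contract the same curves.
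\end{proof}

\begin{lemma}\label{lem:rigid}
Let $h\colon S_t\to S_{t'}$ be an isomorphism with $h^*\nu_{t'}^*=\nu_t^*$ on $\Pic Y$. Then $t=t'$ and $h$ is the identity.
\end{lemma}

\begin{proof}
Let $L$ be $\Calo(1)$ on $\Pj^3$, or one of the three generators of the nef cone of $(\Pj^1)^3$. Then $H^0(Z,L-A)=H^1(Z,L-A)=0$, and the image of $S_t$ in $Z$ is normal. So $H^0(Z,L)\to H^0(S_t,L)$ is bijective. It follows that $h$ is induced by an element $\alpha$ of $\PGL(4,\C)$, respectively of $\PGL(2,\C)^3$. Since $h$ matches the $(-1)$-curves over each point of $\Omega$, the element $\alpha$ fixes $\Omega$ pointwise.

In $\Pj^3$, the set $\Omega$ contains $\Cale$ and a point of $T$, which form a projective frame. In $(\Pj^1)^3$, we saw in the proof of Lemma~\ref{lem:members} that a fibre of $s_i$ contains at most two points of $\Omega$. So each $s_i$ takes at least three values on $\Omega$. In both cases $\alpha$ is the identity.
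\end{proof}

\section{Construction of the invariants}\label{sec:invariants}

We use the following known results on a birational self-map $h$ of a smooth projective variety $V$.
\begin{enumerate}
\item[(R1)] The Zariski closure of a very general orbit has dimension $\dim V-N(h)$ \cite[Th\'eor\`eme 4.1]{AC}.
\item[(R2)] If $V$ is a rational surface and the degrees of $h^n$ grow quadratically, then $h$ is birationally conjugate to an automorphism \cite{DF}. Such an automorphism preserves a fibration in curves of genus one, and an iterate acts as a translation on each smooth fibre \cite{Giz,Gri}.
\item[(R3)] If $N(h)\ge\dim V-1$, then $h$ has zero algebraic entropy. This is the product formula of \cite[Theorem 1.1]{DN}, applied to $\dim V-1$ independent invariants: on fibres of dimension one, the relative dynamical degrees of a birational map equal $1$.
\item[(R4)] If $h$ is a local isomorphism at a fixed point with multipliers $\mu_i$, then $N(h)$ is at most the rank of $\{k\in\Z^{\dim V}\mid\prod\mu_i^{k_i}=1\}$ \cite{FGZ}.
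\end{enumerate}

\subsection{Case \textit{(A)} with at most nine points}
We keep the notation of Section~\ref{sec:pencils}. The following lemma is known, see \cite{Totaro} for a much more general result. We include a short proof.

\begin{lemma}\label{lem:halphen}
Let $S$ be a smooth rational surface with a genus one fibration whose fibre class is $-mK_S$, with $m>0$. Then $S$ has finitely many $(-1)$-curves up to automorphisms.
\end{lemma}

\begin{proof}
Let $F$ be the generic fibre. The group $\Pic F$ is the quotient of $\Pic S$ by the vertical classes, so its subgroup $J$ of classes of degree zero is finitely generated. The fibration is relatively minimal, so translation by $j\in J$ extends to an automorphism of $S$. A $(-1)$-curve $E$ has degree $m$ on $F$, and this automorphism changes $E|_F$ by $\pm mj$. Since $J/mJ$ is finite, there are finitely many classes $E|_F$ up to automorphisms.

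By Zariski's lemma, $E$ is determined modulo $\Q K_S$ by $E|_F$ and by its intersection numbers with the components of the reducible fibres. These numbers lie between $0$ and $m$. The condition $E^2=-1$ then determines $E$.
\end{proof}

\begin{proposition}\label{prop:small}
The following are equivalent:
\begin{enumerate}
\item[(a)] the line bundle $\delta|_C$ is torsion;
\item[(b)] $\gamma$ has finite order;
\item[(c)] $N(\Phi)>0$.
\end{enumerate}
If they hold, $\Phi$ is of type \textit{(A1)}. Otherwise it is of type \textit{(A3)}.
\end{proposition}

\begin{proof}
\emph{Step 1.} Fix $t$ and write $K=K_{S_t}$. We show that (a) is equivalent to
\begin{enumerate}
\item[(a$'$)] $S_t$ carries a pencil of effective divisors $D$ with $K\cdot D=0$,
\end{enumerate}
and that in this case $S_t$ satisfies the hypothesis of Lemma~\ref{lem:halphen}.

Assume (a$'$). As $-K$ is nef, the moving part $D'$ of the pencil has $K\cdot D'=0$ and $D'^2\ge0$. By the Hodge index theorem, $D'$ is a positive multiple of $-K$. So it has square zero and no base points, and by adjunction it defines a genus one fibration. A general fibre is disjoint from $C_t$. Thus $K|_{C_t}$ is torsion, and (a) follows from \eqref{eq:C}.

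Conversely, let $m\delta|_C$ be trivial with $m\ge1$. Consider the exact sequence
\[
0\to\Calo\bigl((m-1)C_t\bigr)\to\Calo(mC_t)\to\Calo_{C_t}\to0.
\]
The first sheaf has no $H^2$, so $h^1(mC_t)\ge h^1(\Calo_{C_t})=1$. By Riemann--Roch $h^0(mC_t)=1+h^1(mC_t)\ge2$, which gives (a$'$).

\emph{Step 2: \textup{(a)} implies \textup{(b)}.} Let $\phi^{(n)}\colon S_t\to S_{\gamma^n(t)}$ be the isomorphism induced by $f^n$, and put
\[
j_n=(\phi^{(n)})^*\circ\nu_{\gamma^n(t)}^*\colon\Pic Y\to\Pic S_t.
\]
These are isometric embeddings with $j_n(\delta)=-K$. Fix $p\in\Omega$. Each $j_n(E_p)$ is a $(-1)$-curve. By Lemma~\ref{lem:halphen} there are automorphisms $\alpha_n$ of $S_t$ such that the classes $\alpha_n^*j_n(\delta+E_p)$ lie in a finite set.

The class $\delta+E_p$ has square $1$. By the Hodge index theorem, only finitely many isometric embeddings send a given class of positive square to a given class. So $\alpha_n^*j_n=\alpha_{n'}^*j_{n'}$ for some $n\ne n'$. Lemma~\ref{lem:rigid}, applied to $\phi^{(n')}\alpha_{n'}\alpha_n^{-1}(\phi^{(n)})^{-1}$, gives $\gamma^n(t)=\gamma^{n'}(t)$. Hence all but finitely many points of $\Pj^1$ are periodic, and $\gamma$ has finite order.

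\emph{Step 3: \textup{(b)} implies \textup{(a)}, \textup{(c)} and \textit{(A1)}.} After passing to an iterate, $\gamma$ is the identity. Since $f$ has infinite order, so does $\phi_t$ for very general $t$. By Lemma~\ref{lem:rigid}, $\phi_t^*$ has infinite order on $\Pic S_t$. It fixes the isotropic class $K$, so it has quadratic growth by \eqref{eq:eichler}. By (R2), an iterate of $\phi_t$ is a translation along a genus one fibration. Its fibres satisfy (a$'$) by adjunction. A very general orbit is infinite, so its closure is a finite union of such fibres. By (R1), $N(\Phi)=2$, and \textit{(A1)} holds.

\emph{Step 4: \textup{(c)} implies \textup{(a)}.} Let $I$ be a non-constant invariant. If $I$ is a function of $t$, then $\gamma$ has finite order and Step 3 applies. Otherwise, the level sets of $I$ form a pencil on $Y$ without fixed part, which restricts to a pencil on a general $S_t$. Its class $D$ is fixed by $f^*$, because $f$ is a pseudo-automorphism. Hence $-K\cdot\nu_t^*D=(D,\delta)=0$, and (a$'$) holds.

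\emph{Step 5.} Suppose that the three conditions fail. Then $N(\Phi)=0$ and $\gamma$ has infinite order. The failure of (a$'$) shows that every $S_t$ is a Sakai surface, and Lemma~\ref{lem:iso} provides the isomorphisms. For general $t$ the $j_n$ are pairwise distinct, by Lemma~\ref{lem:rigid}. They send $A$ to classes of the same positive square, so by the Hodge index theorem the degrees $j_n(A)\cdot j_0(A)$ are unbounded. This is \textit{(A3)}.
\end{proof}

With eight points there is a sufficient condition for \textit{(A1)} that can be checked by linear algebra. Its proof is the classical argument of \cite{Giz}, see also \cite[Section 4]{Gachet}.

\begin{corollary}\label{cor:edges}
Let $|\Cals|=8$. Suppose that $\Cals$ lies on a net of quadrics, or that no edge of the coordinate tetrahedron lies on all the quadrics through $\Cals$. Then $\Phi$ is of type \textit{(A1)}.
\end{corollary}

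\begin{proof}
If $h^0(\delta)\ge3$, then $|\delta|$ cuts a pencil on $S_t$ and (a$'$) holds. So let $h^0(\delta)=2$, and suppose that $C$ contains no edge. The strict transforms of the six edges have degree zero on $\delta$, so they are disjoint from $C$. Off these six curves $f$ is an open immersion. As $C$ is connected, $f$ restricts to an automorphism of the scheme $C$, compatibly with the pull-back of line bundles from $Y$.

Choose $k$ as in \eqref{eq:eichler} and such that $f^k$ preserves each component of $C$. Put $B=(f^k)^*A-A$. Then $(f^k)^*B=B+e\delta$ for an integer $e\ne0$. Both $B$ and $\delta$ have degree zero on each component of $C$; for $\delta$ this follows from nefness and $\delta^3=0$. Line bundles with this property form the connected algebraic group $\Pic^0C$ \cite[Section 9.2]{BLR}, which has dimension one by \eqref{eq:C}. If $\delta|_C$ were not torsion, it would generate a dense subgroup. Then $f^k$ would act trivially on $\Pic^0C$, and $e\delta|_C$ would be trivial, a contradiction.
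\end{proof}

This covers the integrable maps of \cite{GG}, whose eight points lie on a net. On the other hand, \eqref{eq:qt} and Proposition~\ref{prop:small} show that $\Phi_q$ is of type \textit{(A1)} if $q$ is a root of unity, and of type \textit{(A3)} otherwise.

\subsection{Case \textit{(A)} with at least ten points}
Now $g\in\PGL(4,\C)$ is confined, $\rho=2$ and $|\Cals|\ge10$.

\begin{lemma}\label{lem:skew}
In suitable birational coordinates $(s,z)\in\Pj^2\times\Pj^1$ we have
\[
\Phi(s,z)=\bigl(\tau(s),G(s)z\bigr),\qquad G\in\PGL(2,\C(\Pj^2)),
\]
where $\tau$ is a birational map of $\Pj^2$ with quadratic degree growth.
\end{lemma}

\begin{proof}
In case (iv) of Lemma~\ref{lem:types}, $g$ fixes a coordinate point. Both $g$ and $\crem_3$ permute the lines through it, and we let $s$ be the projection from that point.

In case (iii), $\Cals$ contains a $\pi$-invariant set $\{e_1,e_2,e_3,a,b\}$ of weight $3$, with $a,b\in T$. Any four of these points have weight at least $3-2/3$, so they are not coplanar by Lemma~\ref{lem:plane}. After a diagonal conjugation, $a=[a_1:a_2:a_3:1]$ and $b=\crem_3(a)$. Then $g$ permutes the five points, and their general position gives $a_i^2\ne1$. Thus
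\[
\sigma_i=\frac{x_i-a_ix_4}{a_ix_i-x_4},\qquad i=1,2,3,
\]
are birational coordinates, and $\crem_3$ sends $\sigma_i$ to $1/\sigma_i$. A general line through the origin of the $\sigma$-space is a twisted cubic through the five points. Six points in general position lie on a unique twisted cubic, so $g$ permutes these curves. So does $\crem_3$, and we take $s=[\sigma_1:\sigma_2:\sigma_3]$ and $z=\sigma_3$.

In both cases $\Phi^n(s,z)=(\tau^n(s),G_n(s)z)$, where $G_n(s)=G(\tau^{n-1}s)\cdots G(s)$ for $n\geq1$. If the degrees of $\tau^n$ were bounded, we would get $d_n=O(n)$. So they are unbounded.

Let $B\in\Pic X$ be the class of the linear system, without fixed part, that defines $s$. Then $(\Phi^n)^*B$ defines $\tau^n\circ s$, and its coefficient of $H$ is $\deg(\tau^n\circ s)$. This is comparable to $\deg\tau^n$, as one sees by composing with a rational section of $s$. By \eqref{eq:eichler}, $\deg(\tau^{kn}\circ s)$ is a polynomial in $n$ of degree at most two. It is unbounded and positive for all $n\in\Z$, so it has degree two.
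\end{proof}

\begin{proposition}\label{prop:large}
The map $\Phi$ is of type \textit{(A1)} or \textit{(A2)}.
\end{proposition}

\begin{proof}
By (R2) we may replace $\Pj^2$ by a smooth surface $\Sigma$, and $\Phi$ by an iterate, so that $\tau$ is an automorphism of $\Sigma$ translating the fibres of a genus one fibration. We keep the notation $G_n$, now for all $n\in\Z$.

The birational map $X\dashrightarrow\Sigma\times\Pj^1$ matches prime divisors, with finitely many exceptions on each side. So there is a curve $\Delta\subset\Sigma$ with the following property. For every irreducible curve $\Gamma\not\subset\Delta$, there is exactly one prime divisor of $X$ with image $\Gamma$, and it corresponds to $\Gamma\times\Pj^1$.

Suppose that neither $\Gamma$ nor $\tau^n(\Gamma)$ lies in $\Delta$. As $\Phi^n$ is a pseudo-automorphism of $X$, it maps $\Gamma\times\Pj^1$ onto $\tau^n(\Gamma)\times\Pj^1$. Thus $G_n$ is regular and invertible at the generic point of $\Gamma$. Since $\PGL(2)$ is affine, we conclude that
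\begin{equation}\label{eq:regular}
G_n\colon\Sigma\smallsetminus\bigl(\Delta\cup\tau^{-n}(\Delta)\bigr)\to\PGL(2)\quad\text{is a morphism.}
\end{equation}

Let $F\subset\Sigma$ be a very general fibre. Then $F\cap\Delta$ is finite and $\tau|_F$ has no finite orbit. Hence the sets $U_n=F\smallsetminus\tau^{-n}(\Delta)$ cover $F$. On $U_n\times\Pj^1$ use the fibre coordinate $z_n=G_n(s)z$. The transitions $z_m=G_{m-n}(\tau^ns)z_n$ are regular on $U_m\cap U_n$ by \eqref{eq:regular}. So these charts glue to a $\Pj^1$-bundle $V\to F$. Since $z_n\circ\Phi=z_{n+1}$, the map $\Phi$ is an automorphism of $V$.

This automorphism fixes the class of a fibre and $K_V$, which span the rational N\'eron--Severi group. It therefore preserves an ample numerical class, and so it lies in an algebraic group of automorphisms of $V$. Let $\mathcal G$ be the identity component of the Zariski closure of the group that it generates. Then $\mathcal G$ is commutative, contains an iterate of $\Phi$, and acts transitively on $F$. The closure of a $\Phi$-orbit in $V$ is a finite union of closures of $\mathcal G$-orbits.

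If $\mathcal G$ has no open orbit, its orbits are homogeneous curves dominating $F$. They have genus one, and $\mathcal G$ acts on them by translation. If $\mathcal G$ has an open orbit, it acts freely on it, being commutative and faithful. So $\dim\mathcal G=2$. The kernel of its action on $F$ has dimension one and embeds in the group $\PGL(2)$ of a fibre. Hence $\mathcal G$ is an extension of an elliptic curve by $\mathbb G_m$ or $\mathbb G_a$. By (R1), these two alternatives give \textit{(A1)} and \textit{(A2)}.
\end{proof}

\begin{proposition}\label{prop:example}
For $\kappa\ne0$ the matrix
\[
g=\begin{bmatrix}-1&2&2&0\\2&-1&2&0\\2&2&-1&0\\4&4&4&\kappa\end{bmatrix}
\]
is confined, with $\rho=2$ and $|\Cals|=10$. The map $\Phi$ is of type \textit{(A1)} for $\kappa=-12$, and of type \textit{(A2)} for $\kappa=9$.
\end{proposition}

\begin{proof}
The map $\pi$ fixes $e_4$ and has the cycle
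\[
e_1\mapsto[-1:2:2:4]\mapsto[12:-6:-6:\kappa]\mapsto e_1.
\]
The permutation $\omega(x)=[x_3:x_1:x_2:x_4]$ commutes with $\Phi$ and gives two more cycles of type $(1,3)$. This proves the first claim. By Lemma~\ref{lem:skew} and (R2), $\Phi$ has a non-constant invariant that depends only on $[x_1:x_2:x_3]$.

For $\kappa=-12$, the four numbers $x_1,x_2,x_3,x_4/2$ all undergo the M\"obius transformation $y\mapsto2(1/x_1+1/x_2+1/x_3)-3/y$. Their cross-ratio is a second independent invariant. This is a Noetherian map in the sense of \cite{BHM}.

For $\kappa=9$, the map $\omega\circ\Phi$ fixes $[4:1:-2:-2]$. In the coordinates $\log x_i$, the differential of its lift $x\mapsto\omega g(1/x)$ at that point is
\[
-\frac16\begin{pmatrix}1&4&1&0\\-2&16&-8&0\\-2&4&4&0\\-4&-16&8&18\end{pmatrix}.
\]
The eigenvalues are $-1$, in the direction of scaling, and $-2,-1/2,-3$. So $\Phi^3=(\omega\circ\Phi)^3$ has a fixed point with multipliers $-8,-1/8,-27$. Their multiplicative relations have rank one, and (R4) gives $N(\Phi)\le1$.
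\end{proof}

\subsection{Cases \textit{(B)} and \textit{(C)}}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
The growth is given by Proposition~\ref{prop:growth}.

Let $g$ be confined with $\rho<2$. The classes $(\Phi^n)^*H\in\Pic X$ have bounded degree, and their multiplicities lie between $0$ and the degree. So they form a finite set, and $(\Phi^k)^*H=H$ for some $k\geq1$. Then $\Phi^k$ is a projectivity. It permutes $\Cals$, because it is a pseudo-automorphism of $X$. If $g$ is not monomial, then $\Cals$ contains $\Cale$ and a point of $T$, hence a projective frame. So $\Phi$ has finite order and $N(\Phi)=M$.

If $\rho>2$, then $N(\Phi)\le M-2$ by (R3). For $M=3$ the bound is attained by the maps of type \textit{(C)} in \cite{GG}. For $M\ge4$, choose $a$ with $(M+1)a(1-a)=1$, and consider the map
\[
x_i\mapsto a\sum_j\frac1{x_j}-\frac1{x_i},\qquad i=1,\dots,M+1.
\]
Its matrix $g$ is invertible, since $(M+1)a\ne1$. The point $g(e_i)$ has one coordinate $a-1$ and all the others equal to $a$. It is sent to $e_i$, because $a/(a-1)+M-1/a=0$. Hence $g$ is confined and $\rho=(M+1)/2>2$. All the $x_i$ undergo the same M\"obius transformation, so their cross-ratios give $M-2$ independent invariants.
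\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The growth, case \textit{(C)} and the non-monomial part of case \textit{(B)} follow from Theorem~\ref{thm:growth}. If $g$ is monomial, then $\Phi^2$ is a monomial projectivity, and one of its powers is diagonal. The alternatives in case \textit{(A)} are Propositions~\ref{prop:small} and~\ref{prop:large}. The maps $\Phi_q$ and those of Proposition~\ref{prop:example} realise the four possibilities.
\end{proof}

\section{Conclusions}\label{sec:concl}

For a confined map $g\circ\crem_3$, the cycle types determine the growth through the single number $\rho$. They do not determine the number of invariants. When the growth is quadratic, this number can be $2$, $1$ or $0$, and each value corresponds to one geometric structure. The discrete Euler top has two invariants, but it is a limit of Painlev\'e maps with the same singularity pattern and the same degrees that have none.

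Some questions are not settled here. For $|\Cals|\ge10$ we have no test on $g$ that separates \textit{(A1)} from \textit{(A2)}. In case \textit{(C)} the bound $N(\Phi)\le1$ is sharp, but we do not characterise the maps that attain it. For $M\ge4$ we know which elementary maps have quadratic growth, but we have not classified their invariants. Finally, our results do not cover non-elementary projectivities, for which a singular orbit meets a coordinate hyperplane away from the coordinate points.

\end{document}
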